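\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\rr}{\mathbf r}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}

\title{Aspherical counterexamples to Luo's conjecture on Thurston's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

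\begin{document}

\begin{abstract}
Luo conjectured that a minimal triangulation of a closed, orientable, irreducible $3$-manifold supports either a solution to Thurston's equation or a cluster of three $2$-quad-type solutions to Haken's equation. He also proposed a weaker version, in which a single $2$-quad-type solution replaces the cluster. Guo recently observed that the conjecture fails for a triangulation of $L(3,1)$ with a null-homotopic edge. We show that it fails for infinitely many aspherical manifolds, on minimal triangulations that are $0$-efficient and have only essential edges. We also disprove the weaker version. In all our examples Thurston's equation has no solution over any commutative ring.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $M$ is a closed, connected, oriented $3$-manifold. A triangulation $\T$ of $M$ is a collection of tetrahedra with face pairings, and it is \emph{minimal} if no triangulation of $M$ has fewer tetrahedra. Two systems of equations are attached to $\T$. Thurston's equation is polynomial, and its solutions give representations of $\pi_1(M)$. Haken's equation is linear, and its admissible solutions are normal surfaces. Luo proposed that when $\T$ is minimal, a lack of solutions to the first system forces very sparse solutions to the second. Our goal is to show that this is false, even for well behaved triangulations of aspherical manifolds.

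\subsection{Motivation: Luo's conjecture}
A real solution to Haken's equation is of \emph{$2$-quad-type} if it has exactly one or two nonzero quadrilateral coordinates. A \emph{cluster} consists of three such solutions $x_1,x_2,x_3$ with $x_i(q_i)\neq0$, where $q_1,q_2,q_3$ are the three quadrilateral types of one tetrahedron. Suppose that $M$ is irreducible and $\T$ is minimal. Luo's conjecture and its weaker version are the following statements.
\begin{itemize}[leftmargin=0.6in]
\item[(L)] $\T$ supports a solution to Thurston's equation, or a cluster \cite[Conj.~2]{LuoVolume}, \cite[Conj.~1]{LuoSurvey}.
\item[(W)] $\T$ supports a solution to Thurston's equation, or a $2$-quad-type solution \cite[Sec.~4.3]{LuoSurvey}.
\end{itemize}
They come from maximizing volume over circle-valued angle structures, and they are part of a program to prove the Poincar\'e conjecture without Ricci flow. By work of Luo--Tillmann \cite{LuoTillmann} and Segerman--Tillmann \cite{SegermanTillmann}, statement (L) for simply connected manifolds is equivalent to the Poincar\'e conjecture \cite{LuoVolume}.

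Guo \cite{Guo} recently showed that (L) and two companion conjectures are false as stated. His example is a two-tetrahedron triangulation of $L(3,1)$ with a null-homotopic edge. This manifold is a standard exception in the theory: apart from $\R P^3$, it is the only irreducible $M$ having a minimal triangulation that is not $0$-efficient \cite{JacoRubinstein}. It is therefore natural to ask whether (L) holds for all but finitely many manifolds, or for $0$-efficient triangulations, or when all edges are essential. We answer these questions negatively, and we disprove (W).

\subsection{Statement of results}
Let $\rr=(r_0,r_1,r_2)$, where $r_i=q_i/p_i$ is a reduced fraction with $0<r_i<1$ and $p_i\geq3$. Let $M(\rr)$ be the Seifert fibered space over $S^2$ with invariants $(1,-1),(p_0,q_0),(p_1,q_1),(p_2,q_2)$. It is irreducible and aspherical. It has a one-vertex triangulation $\T(\rr)$, known as an \emph{augmented solid torus} \cite{Burton}, which we describe in Section~\ref{sec:Triangulations}. Every edge of $\T(\rr)$ has infinite order in $\pi_1(M(\rr))$.

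\begin{theorem}\label{thm:Family}
Let $m\geq3$ be odd, let $j\geq1$, and let
\begin{equation}\label{eq:Family}
\rr=\Big(\frac1{2m},\ \frac1{2m},\ 1-\frac{2jm+1}{2m(jm+1)}\Big).
\end{equation}
Then $\T(\rr)$ is a minimal triangulation with $6m+2j-3$ tetrahedra. It supports no cluster, and no solution to Thurston's equation over any nonzero commutative ring. In particular, (L) fails for infinitely many aspherical manifolds.\qed
\end{theorem}

\begin{theorem}\label{thm:Weak}
The triangulations $\T(\frac13,\frac13,\frac23)$ and $\T(\frac13,\frac13,\frac25)$ are minimal, with six and seven tetrahedra, respectively. They support no $2$-quad-type solution, and no solution to Thurston's equation over any nonzero commutative ring. In particular, (W) is false.\qed
\end{theorem}

\begin{remark}
All these triangulations are $0$-efficient, since they are minimal \cite{JacoRubinstein}. A non-smooth maximum of Luo's volume function yields a $2$-quad-type solution \cite[Thm.~1.1]{LuoVolume}. Hence all maxima are smooth for the triangulations of Theorem~\ref{thm:Weak}, and these are aspherical counterexamples to \cite[Conj.~1]{LuoVolume} as well.
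\end{remark}

\begin{remark}
We exhibit one minimal triangulation of each manifold, and we do not show that \emph{every} minimal triangulation of it violates (L). We also leave (L) undecided for hyperbolic manifolds. There a one-vertex triangulation with essential edges always supports a solution \cite{LuoTillmannYang}, so Theorems~\ref{thm:Family} and~\ref{thm:Weak} show that this fact does not extend to aspherical manifolds.
\end{remark}

\subsection{The proofs -- an overview}
A solution to Thurston's equation gives a representation in $\PGL(2)$ that is nontrivial on every edge loop. One edge of $\T(\rr)$ is a regular fiber. For suitable $\rr$ this edge is killed by \emph{every} such representation (Section~\ref{sec:Degenerate}). Elements of $3$-manifold groups that no two-dimensional representation detects were used for a different conjecture of Luo by Friedl, Gill and Tillmann \cite{FGT}. As in \cite{Guo}, we exclude $2$-quad-type solutions using the quadrilateral matching equations (Section~\ref{sec:Quads}).

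The main task is to find infinitely many such $\rr$ for which minimality can be certified. We use the lower bound of Jaco, Rubinstein, Spreer and Tillmann \cite{JRST}, which refines \cite{JRT} and is expressed in terms of the $\Z/2\Z$-Thurston norm. They applied it when all $r_i$ have the form $1/2k$. We need the norm for more general fibers, and estimate it in Section~\ref{sec:Minimality}.

\section{The equations of Thurston and Haken}
This section recalls standard material; see \cite{LuoVolume,LuoRing}. Each quadrilateral type $q$ in a tetrahedron is disjoint from one pair of opposite edges. The orientation of $M$ gives a cyclic order $q\to q'\to q''\to q$ on the three types in each tetrahedron.

\subsection{Thurston's equation}
\begin{definition}
Let $R$ be a nonzero commutative ring. A \emph{solution to Thurston's equation} over $R$ assigns $z(q)\in R$ to each quadrilateral type, and thereby to the two edges disjoint from it. We require that $z(q')(1-z(q))=1$ for all $q$, and that the product of the values around each edge of $\T$ is $1$.
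\end{definition}

For $R=\C$ this is the usual system, with shapes different from $0$ and $1$. The following is the developing map argument of Yoshida \cite{Yoshida} and Segerman--Tillmann \cite{SegermanTillmann}; see \cite{LuoRing} for rings.

\begin{lemma}\label{lemma:Develop}
Suppose that $\T$ has one vertex and supports a solution to Thurston's equation over $R$. Then there are an algebraically closed field $k$ and a representation $\rho\colon\pi_1(M)\to\PGL(2,k)$ that is nontrivial on every edge of $\T$.
\end{lemma}
\begin{proof}
Let $k$ be an algebraic closure of a residue field of $R$. The solution descends to $k$, where it avoids $0$ and $1$. Label the corners of one tetrahedron of $\widetilde M$ by four distinct points of $\mathbb P^1(k)$ with the prescribed cross-ratio. The labeling continues uniquely across each face. The monodromy around an edge fixes the labels of its two ends and has multiplier $1$, so it is trivial.

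The complement of the vertices in $\widetilde M$ is simply connected, and vertex links are connected. We thus obtain a map $D$ from the vertices of $\widetilde M$ to $\mathbb P^1(k)$ that separates the two ends of each edge. Since $\PGL(2,k)$ is sharply $3$-transitive, $D$ is equivariant for a representation $\rho$. An edge representing $g$ lifts to an edge from a vertex $v$ to $gv$, and $\rho(g)D(v)=D(gv)\neq D(v)$.
\end{proof}

\subsection{Quadrilateral matching equations}
Let $E$ be the set of edges of $\T$, and let $P(q)\in\R^E$ be the sum of the two edges disjoint from $q$. Define the \emph{column} of $q$ to be $c(q)=P(q')-P(q'')$. If one adds Haken's equations around an end of an edge, the triangle coordinates cancel. Hence every real solution $x$ satisfies Tollefson's equations \cite{Tollefson}
\begin{equation}\label{eq:QMatching}
\sum_q x(q)\,c(q)=0.
\end{equation}

\begin{definition}
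A quadrilateral type is \emph{isolated} if its column is nonzero and is not a multiple of the column of any other quadrilateral type of $\T$.
\end{definition}

The next lemma is immediate from \eqref{eq:QMatching}.

\begin{lemma}\label{lemma:Isolated}
If $q$ is isolated, then $x(q)=0$ for every $2$-quad-type solution $x$.\qed
\end{lemma}

\section{Augmented solid tori}\label{sec:Triangulations}

\subsection{Layered solid tori}
Let $r=q/p$ be reduced, with $0<r<1$ and $p\geq3$. Start with the pair $\{q,p-q\}$, and repeatedly subtract the smaller number from the larger until $\{1,2\}$ is reached. Let $C(r)$ be the set of pairs that occur, written as $(a,b)$ with $a<b$, and let $t(r)=|C(r)|$.

The layered solid torus $V(r)$ has one tetrahedron for each pair in $C(r)$; see \cite{JacoRubinsteinLayered}. Its edges are oriented so that they represent positive multiples of the core, and the multiple is called the \emph{weight}. The tetrahedron of $(1,2)$ has its face $012$ glued to its face $123$. It is a solid torus with edges of weights $1,2,3$. Inductively, the tetrahedron of $(a,b)$ is layered on the boundary edge of weight $b-a$, and creates a new edge of weight $a+b$.

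Distinct edges of $V(r)$ have distinct weights, and we write $e_w$ for the edge of weight $w$. The three pairs of opposite edges in the tetrahedron of $(a,b)$ are
\begin{equation}\label{eq:LayerPairs}
(e_a,e_a),\qquad(e_b,e_b),\qquad(e_{b-a},e_{a+b}).
\end{equation}
The boundary of $V(r)$ consists of two triangles, with edges $e_q$, $e_{p-q}$ and $e_p$.

\subsection{The triangulation $\T(\rr)$}
Let $\Delta$ be a triangle with vertices $w_0,w_1,w_2$, and for $k\in\Z$ put $v_k=(w_{k\bmod3},k)\in\Delta\times\R$. The tetrahedra $\sigma_k=[v_k,v_{k+1},v_{k+2},v_{k+3}]$ triangulate $\Delta\times\R$. Dividing by the translation $v_k\mapsto v_{k+3}$ gives a triangulation of $\Delta\times S^1$ with three tetrahedra. From now on these indices are read modulo $3$. The edges are
\begin{equation}
h_i=[v_i,v_{i+3}],\qquad u_i=[v_i,v_{i+1}],\qquad d_i=[v_{i+1},v_{i+3}].
\end{equation}
The boundary consists of three annuli $A_i$. The annulus $A_i$ lies between $h_i$ and $h_{i+1}$, and is cut into two triangles by $u_i$ and $d_i$.

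\begin{definition}
The triangulation $\T(\rr)$ is obtained by gluing the two triangles of $A_i$ to the two boundary triangles of $V(r_i)$, for $i=0,1,2$, so that as oriented edges
\begin{equation}
u_i=e_{q_i},\qquad d_i=e_{p_i-q_i},\qquad h_i=h_{i+1}=e_{p_i}.
\end{equation}
\end{definition}

The edges $h_i$ are thus identified to a single edge $h$, which is the only edge shared by two of the $V(r_i)$. There are $3+\sum t(r_i)$ tetrahedra. The pairs of opposite edges in $\sigma_k$ are
\begin{equation}\label{eq:PrismPairs}
(u_k,u_{k+2}),\qquad(d_{k+2},d_k),\qquad(h,u_{k+1}).
\end{equation}

The fibration of $\Delta\times S^1$ by circles extends over each $V(r_i)$. The base is $\Delta$ with its vertices identified and a disk attached along each side, which is a sphere. The meridian of $V(r_i)$ is $p_iu_i-q_ih$. Hence $\T(\rr)$ triangulates $M(\rr)$, the edge $h$ is a regular fiber, and
\begin{equation}\label{eq:Presentation}
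\pi_1(M(\rr))=\big\langle u_0,u_1,u_2,h\bigm\vert h\text{ central},\ u_0u_1u_2=h,\ u_i^{p_i}=h^{q_i}\big\rangle.
\end{equation}
Since all $p_i\geq3$, the base orbifold is Euclidean or hyperbolic, and $h$ has infinite order. Each edge is a positive power of the core of some $V(r_i)$, so it has infinite order too.

\section{An edge killed by all representations}\label{sec:Degenerate}
Let $L(\rr)=\lcm(p_0,p_1,p_2)$ and $e(\rr)=r_0+r_1+r_2-1$.

\begin{proposition}\label{prop:NoSolution}
If $L(\rr)e(\rr)=\pm1$, then $\T(\rr)$ supports no solution to Thurston's equation over any nonzero commutative ring.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:Develop} it suffices to show that $\rho(h)=1$ for every representation $\rho$ in $\PGL(2,k)$, where $k$ is algebraically closed. Write $L=L(\rr)$. In $H_1(M(\rr);\Z)$ we have
\begin{equation}
Lh=\sum_i Lu_i=\sum_i Lr_i\,h,
\end{equation}
so $Le(\rr)h=0$, and $h$ is null-homologous.

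Suppose that $\eta=\rho(h)\neq1$. Then the image of $\rho$ is non-abelian, and it lies in the centralizer of $\eta$. This centralizer is abelian unless $\eta$ is a semisimple involution. After conjugating we may thus assume that $\eta$ is the map $z\mapsto-z$, with $\operatorname{char}k\neq2$. Its centralizer consists of the dilations $z\mapsto az$ and the involutions $z\mapsto a/z$.

As the image is non-abelian, some $\rho(u_i)$ is of the second kind. Now $\rho(u_i)^{p_i}=\eta^{q_i}$ is a dilation, so $p_i$ is even and $\rho(u_i)^{p_i}=1$. But then $q_i$ is odd and $\eta^{q_i}=\eta\neq1$, a contradiction.
\end{proof}

\section{Solutions of 2-quad-type}\label{sec:Quads}
\begin{proposition}\label{prop:NoCluster}
The triangulation $\T(\rr)$ never supports a cluster. If no $C(r_i)$ contains $(1,3)$, it supports no $2$-quad-type solution at all.
\end{proposition}
\begin{proof}
We list all columns up to nonzero scalars. By \eqref{eq:PrismPairs}, the columns of $\sigma_k$ are
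\begin{equation}\label{eq:PrismColumns}
u_k+u_{k+2}-d_k-d_{k+2},\qquad u_k+u_{k+2}-h-u_{k+1},\qquad d_k+d_{k+2}-h-u_{k+1}.
\end{equation}
By \eqref{eq:LayerPairs}, the columns of the tetrahedron of $(a,b)$ in $V(r_i)$ are
\begin{equation}\label{eq:LayerColumns}
e_a-e_b,\qquad 2e_a-e_{b-a}-e_{a+b},\qquad 2e_b-e_{b-a}-e_{a+b}.
\end{equation}
For $(a,b)=(1,2)$ the middle one is $e_1-e_3$. Proportional columns have the same support, so we sort the columns by the size of their support.

The columns with support of size four are the nine in \eqref{eq:PrismColumns}. Their supports are distinct, except that three have support $\{u_0,u_1,u_2,h\}$. These three are distinguished by which $u_i$ has the same sign as $h$. So all nine quadrilateral types are isolated.

Supports of columns from different solid tori meet at most in $h$. It therefore remains to compare columns within one $V(r_i)$. In a support of size three, the edge of largest weight is $e_{a+b}$, and this determines the tetrahedron. Two such columns in the same tetrahedron have different supports. Hence all columns with support of size three belong to isolated types. The last column in \eqref{eq:LayerColumns} is always of this kind. So every tetrahedron contains an isolated type, and by Lemma~\ref{lemma:Isolated} there is no cluster.

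The columns with support of size two are $e_1-e_3$ and the $e_a-e_b$ for $(a,b)\in C(r_i)$. Their supports are distinct unless $(1,3)\in C(r_i)$. If this happens for no $i$, all types are isolated, and there is no $2$-quad-type solution.
\end{proof}

\section{Minimality}\label{sec:Minimality}
For a closed surface $F$, let $\chi_-(F)$ be the sum of $\max(0,-\chi)$ over its components. For $\varphi\in H^1(M;\Z/2\Z)$, the norm $\|\varphi\|$ is the minimum of $\chi_-(F)$ over the embedded surfaces $F$ dual to $\varphi$, orientable or not.

\begin{theorem}[{\cite[Cor.~4]{JRST}}]\label{thm:JRST}
Suppose that $M$ is irreducible, that $H^1(M;\Z/2\Z)$ has rank two, and that $M$ is not a generalized quaternionic space. Then every triangulation of $M$ has at least $3+\sum_{\varphi\neq0}\|\varphi\|$ tetrahedra.
\end{theorem}

Generalized quaternionic spaces have finite fundamental group, so no $M(\rr)$ is one of them. Our estimate of the norm rests on the description of surfaces in a solid torus due to Bredon--Wood \cite{BredonWood} and Rubinstein \cite{Rubinstein}. Its two cases correspond to Frohman's pseudo-vertical and pseudo-horizontal surfaces \cite{Frohman}, which Du \cite{Du} used to give a general method for computing the norm. We give direct proofs of what we need.

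\subsection{The tree of even slopes}
Let $\G$ be the graph whose vertices are the reduced fractions $\mu/\lambda$ with $\lambda\geq0$ even, including $\infty=1/0$. Two vertices $\mu/\lambda$ and $\mu'/\lambda'$ are adjacent if $|\mu\lambda'-\mu'\lambda|=2$. Let $d$ be the graph distance, and put $N(s)=d(\infty,s)$.

\begin{lemma}\label{lemma:Tree}
Let $\mu/\lambda\neq\infty$ be a vertex of $\G$.
\begin{enumerate}[label=(\roman*)]
\item $\G$ is a tree, and denominators increase strictly along each geodesic starting at $\infty$.
\item Each component of $\G\setminus\{\infty\}$ lies in an interval $(n,n+1)$ with $n\in\Z$.
\item $N(\mu/\lambda)\leq\lambda/2$. If $\mu\not\equiv\pm1\pmod\lambda$, then $N(\mu/\lambda)\leq(\lambda+8)/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $(\mu,\lambda)=v+w$, where $v$ and $w$ are the Farey parents; both have positive denominator. The neighbors of $\mu/\lambda$ in $\G$ are given by the vectors $\pm\big(v-w+2l(v+w)\big)$ with $l\in\Z$. The denominator is smaller than $\lambda$ for $l=0$, and larger than $\lambda$ otherwise. This proves (i), and hence the first claim of (iii).

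Adjacent vertices other than $\infty$ differ by $2/(\lambda\lambda')$. If an integer lay between them, they would differ by at least $1/\lambda+1/\lambda'\geq4/(\lambda\lambda')$. This proves (ii).

Let $y_k=(\mu_k,\lambda_k)$, for $0\leq k\leq N$, be the geodesic from $y_0=(1,0)$ to $(\mu,\lambda)$. Adjacency gives $y_{k+1}=c\,y_k+\epsilon\,y_{k-1}$ with $\epsilon=\pm1$ and $c\in\Z$, both depending on $k$. Reducing modulo $2$ shows that $c$ is even, and (i) shows that $c\geq2$. So the increments
\begin{equation}\label{eq:Increments}
\delta_{k+1}=\lambda_{k+1}-\lambda_k=(c-1)\lambda_k+\epsilon\lambda_{k-1}
\end{equation}
are non-decreasing, starting with $\delta_1=2$.

If all increments equal $2$, then $y_2=2y_1\pm y_0$ and $y_{k+1}=2y_k-y_{k-1}$ for $k\geq2$. It follows that $\mu=N(\mu_1\pm1)\mp1\equiv\mp1$ modulo $\lambda=2N$. Otherwise, let $k$ be least with $\delta_{k+1}>2$. Then $\lambda_k=2k$, and \eqref{eq:Increments} gives $\delta_{k+1}\geq\max(6,4k-2)$. Hence $\lambda\geq2k+(4k-2)+6(N-k-1)=6N-8$.
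\end{proof}

\subsection{Surfaces in a solid torus}
Let $V$ be a solid torus with a basis $u,h$ of $H_1(\partial V)$. We say that the class $\lambda u-\mu h$ has slope $\mu/\lambda$. Suppose that the slope $r$ of the meridian is a vertex of $\G$.

\begin{lemma}\label{lemma:SolidTorus}
Let $G\subset V$ be a properly embedded surface without sphere components, whose boundary consists of $g\geq0$ essential curves of slope $s$.
\begin{enumerate}[label=(\roman*)]
\item If $s=r$, then $\chi(G)\leq g$. If $s\neq r$ or $g=0$, then $\chi(G)\leq0$.
\item If $g=1$, or if $g$ is odd and $s\neq r$, then $s\in\G$ and $-\chi(G)\geq d(s,r)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\R P^2$ does not embed in $V$, the only components of positive Euler characteristic are meridian disks. This proves (i).

For (ii), join $g-1$ of the boundary curves in adjacent pairs by annuli in $\partial V$, push these into the interior, and discard closed components. This does not decrease $\chi$. We may therefore assume that $G$ is connected and $g=1$. Since $\partial G$ bounds modulo $2$, it is congruent to the meridian modulo $2$, so $s\in\G$.

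We induct on $1-\chi(G)$. If $G$ is a disk, then $s=r$. Otherwise, the usual innermost disk and outermost arc argument with a meridian disk shows that $G$ is compressible or $\partial$-compressible. In the first case, compress and keep the component containing the boundary. This increases $\chi$ and preserves $s$.

In the remaining case $G$ is incompressible, and a $\partial$-compressing disk meets $\partial V$ in an arc $\beta$ in the annulus $\partial V\setminus\partial G$. If $\beta$ were inessential in this annulus, the disk would give a compression of $G$. So $\beta$ spans the annulus. The $\partial$-compression then increases $\chi$ by one, and replaces $\partial G$ by a single curve whose slope has intersection number $\pm2$ with $s$. This slope is adjacent to $s$ in $\G$, and the result follows by induction.
\end{proof}

\subsection{A lower bound for the norm}
Suppose that all $p_i$ are even, so that all $q_i$ are odd. By \eqref{eq:Presentation}, every class in $H^1(M(\rr);\Z/2\Z)$ vanishes on $h$, and this group has rank two. Each nonzero class vanishes on exactly one of $u_0,u_1,u_2$.

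\begin{proposition}\label{prop:Norm}
Suppose that $p_i\geq6$ is even and $q_i\neq p_i-1$, for $i=0,1,2$. If $\varphi\in H^1(M(\rr);\Z/2\Z)$ is nonzero on $u_i$ and $u_j$, where $i\neq j$, then
\begin{equation}
\|\varphi\|\geq N(r_i)+N(r_j)-2.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $\varphi(u_0)=0$ and $\varphi(u_1)=\varphi(u_2)=1$. Write $N_i=N(r_i)$.

Choose a theta graph in the base sphere with one cone point in each complementary disk. Its preimage $Y$ consists of two regular fibers joined by three annuli. It cuts $M(\rr)$ into solid tori $V_0,V_1,V_2$ around the exceptional fibers. The group $H_1(\partial V_i)$ has basis $u_i,h$, and the meridian has slope $r_i$. The group $H_1(Y)$ is generated by the $u_i$ and $h$, subject only to $u_0+u_1+u_2=h$.

\emph{Step 1: Normalization.}
Since $M(\rr)$ is irreducible and aspherical, it contains no $\R P^2$, and spheres may be discarded from a dual surface. So there is a surface $F$ dual to $\varphi$, without sphere components, such that $-\chi(F)=\|\varphi\|$. Among all such surfaces transverse to $Y$, first minimize the number of intersections with the two fibers. Then minimize the number of circles of intersection with the three annuli.

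No circle of intersection bounds a disk in its annulus. Otherwise we could do surgery on an innermost such disk and discard spheres, which does not increase $\chi_-$. No arc of intersection has both ends on the same fiber. Otherwise we could isotope $F$ across an outermost disk and remove two intersections with that fiber.

Hence $F$ meets each of the two fibers in the same number $\lambda$ of points. It meets each annulus in $\lambda$ spanning arcs if $\lambda>0$, and in essential circles if $\lambda=0$. The number $\lambda$ is even, since $\varphi(h)=0$. Let $F_i$ be the part of $F$ in $V_i$. The graph $F\cap Y$ has Euler characteristic $2\lambda-3\lambda$, so
\begin{equation}\label{eq:Euler}
-\chi(F)=\lambda-\chi(F_0)-\chi(F_1)-\chi(F_2).
\end{equation}

\emph{Step 2: The case $\lambda=0$.}
Here $\partial F_i$ consists of fibers, which have slope $\infty$. Their number is congruent to $\varphi(u_i)$ modulo $2$. Lemma~\ref{lemma:SolidTorus} gives $\chi(F_0)\leq0$ and $-\chi(F_j)\geq N_j-1$ for $j=1,2$. The result follows from \eqref{eq:Euler}.

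\emph{Step 3: The pieces $F_1$ and $F_2$ when $\lambda>0$.}
Orient $\partial F_i$ so that it covers the boundary of the $i$th disk positively, and write its class as $\lambda u_i-\mu_ih$. It consists of $g_i=\gcd(\lambda,\mu_i)$ curves of slope $s_i=\mu_i/\lambda$. Each arc of $F\cap Y$ lies in two of the $\partial F_i$, with opposite orientations. So the three classes sum to zero in $H_1(Y)$, which means that
\begin{equation}\label{eq:Sum}
\mu_0+\mu_1+\mu_2=\lambda.
\end{equation}
Moreover, $\mu_i\equiv\varphi(u_i)$ modulo $2$. Hence $g_0$ is even, and $g_1$ and $g_2$ are odd. For $j=1,2$ put
\begin{equation}
\epsilon_j=-\chi(F_j)-N_j+1+\lambda/2.
\end{equation}
Then \eqref{eq:Euler} becomes
\begin{equation}\label{eq:Slack}
-\chi(F)=N_1+N_2-2+\epsilon_1+\epsilon_2-\chi(F_0).
\end{equation}
We claim that
\begin{equation}\label{eq:Claim}
\epsilon_j\geq0,\qquad\text{and}\qquad\epsilon_j\geq\lambda/6\quad\text{if }\lambda\geq8\text{ and }\mu_j\notin\{1,\lambda-1\}.
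\end{equation}

Suppose first that $g_j\geq3$ and $s_j=r_j$, so that $\lambda=g_jp_j$. We have $\chi(F_j)\leq g_j$ and $N_j\leq p_j/2$. As $p_j\geq6$, this gives
\begin{equation}
\epsilon_j\geq(g_j-1)\Big(\frac{p_j}2-1\Big)\geq\frac{2g_j}3\cdot\frac{p_j}3>\frac\lambda6.
\end{equation}
In all other cases Lemma~\ref{lemma:SolidTorus}(ii) applies. Together with the triangle inequality, it gives
\begin{equation}
\epsilon_j\geq\lambda/2+d(s_j,r_j)-N_j\geq\lambda/2-N(s_j).
\end{equation}
By Lemma~\ref{lemma:Tree}(iii), $N(s_j)\leq\lambda/(2g_j)$. So $\epsilon_j\geq0$, and $\epsilon_j\geq\lambda/3$ if $g_j\geq3$.

Now let $g_j=1$. If $s_j\notin(0,1)$, then $\infty$ separates $s_j$ from $r_j$ by Lemma~\ref{lemma:Tree}(ii). In this case $d(s_j,r_j)\geq N_j$, and $\epsilon_j\geq\lambda/2$. If $s_j\in(0,1)$ and $\mu_j\notin\{1,\lambda-1\}$, then Lemma~\ref{lemma:Tree}(iii) gives $\epsilon_j\geq(\lambda-4)/3$. This is at least $\lambda/6$ when $\lambda\geq8$, which proves \eqref{eq:Claim}.

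\emph{Step 4: The piece $F_0$.}
If $\chi(F_0)\leq0$, we are done by \eqref{eq:Slack} and \eqref{eq:Claim}. Otherwise $s_0=r_0$ by Lemma~\ref{lemma:SolidTorus}(i), so $\lambda=g_0p_0$ and $\mu_0=g_0q_0>0$. Thus $\chi(F_0)\leq g_0\leq\lambda/6$, and $\lambda\geq12$ since $g_0$ is even.

Suppose that $\mu_1$ and $\mu_2$ both lie in $\{1,\lambda-1\}$. As $\mu_0>0$, equation \eqref{eq:Sum} forces $\mu_0=\lambda-2$. Then $g_0(p_0-q_0)=2$, so $q_0=p_0-1$, contrary to our hypothesis. Hence \eqref{eq:Claim} gives $\epsilon_1+\epsilon_2\geq\lambda/6\geq\chi(F_0)$, and the result follows from \eqref{eq:Slack}.
\end{proof}

\begin{corollary}\label{cor:Minimal}
Suppose that $p_i\geq6$ is even, $q_i\neq p_i-1$, and $t(r_i)=2N(r_i)-2$, for $i=0,1,2$. Then $\T(\rr)$ is minimal.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:Norm}, the three nonzero classes have total norm at least $2\sum N(r_i)-6$. By Theorem~\ref{thm:JRST}, every triangulation of $M(\rr)$ has at least $2\sum N(r_i)-3=3+\sum t(r_i)$ tetrahedra. This is the number of tetrahedra of $\T(\rr)$.
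\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:Family}}
Put $s=2jm+1$ and $p=2m(jm+1)=ms+m$. These are coprime, and $r_2=1-s/p$. We have $L(\rr)=p$ and
\begin{equation}
e(\rr)=\frac1m-\frac sp=\frac{(s+1)-s}p=\frac1p.
\end{equation}
So Proposition~\ref{prop:NoSolution} excludes solutions to Thurston's equation, and Proposition~\ref{prop:NoCluster} excludes clusters.

It remains to check the hypotheses of Corollary~\ref{cor:Minimal}. The denominators $2m$ and $p$ are even and at least $6$. Also $q_i\neq p_i-1$, since $2m>2$ and $s>1$.

The set $C(1/2m)$ consists of $(1,2m-1),\dots,(1,2)$, so $t(1/2m)=2m-2$. The path $\infty,\frac12,\frac14,\dots,\frac1{2m}$ shows that $N(1/2m)=m$.

For $r_2$ the subtraction starts at $\{s,(m-1)s+m\}$, and runs through
\begin{equation}
\{s,ks+m\}\ \ (m-1\geq k\geq0),\qquad\{m,lm+1\}\ \ (2j-1\geq l\geq0),\qquad\{1,n\}\ \ (m-1\geq n\geq2).
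\end{equation}
Hence $t(r_2)=m+2j+(m-2)=2(m+j)-2$.

The map $x\mapsto1-x$ is an automorphism of $\G$ fixing $\infty$, so $N(r_2)=N(s/p)$. Since $m$ is odd, the following are vertices of $\G$:
\begin{equation}
\frac12,\frac14,\dots,\frac1{m-1};\qquad\frac k{km+1}\ \ (k=1,3,\dots,2j-1);\qquad\frac{2jl+1}{ls+m}\ \ (l=1,3,\dots,m).
\end{equation}
Consecutive terms have determinant $\pm2$, the denominators increase, and the last term is $s/p$. So this is the geodesic from $\infty$, and
\begin{equation}
N(r_2)=\frac{m-1}2+j+\frac{m+1}2=m+j.
\end{equation}
Thus $\T(\rr)$ is minimal, with $3+2(2m-2)+2(m+j)-2=6m+2j-3$ tetrahedra. This number is unbounded, so infinitely many distinct manifolds occur.\qed

\subsection{Proof of Theorem~\ref{thm:Weak}}
The pair $(L,e)$ equals $(3,\frac13)$ for $(\frac13,\frac13,\frac23)$, and $(15,\frac1{15})$ for $(\frac13,\frac13,\frac25)$. So Proposition~\ref{prop:NoSolution} applies to both. We have $C(\frac13)=C(\frac23)=\{(1,2)\}$ and $C(\frac25)=\{(2,3),(1,2)\}$. The triangulations therefore have six and seven tetrahedra, and by Proposition~\ref{prop:NoCluster} they support no $2$-quad-type solution.

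For minimality we use the census of closed, orientable, irreducible manifolds \cite{Matveev,MartelliPetronio}. Those with a triangulation by at most five tetrahedra have finite fundamental group. Those with a triangulation by at most six tetrahedra are elliptic, flat or Nil. Our first manifold has infinite fundamental group. The second has hyperbolic base orbifold $S^2(3,3,5)$ and nonzero Euler number, so its geometry is $\widetilde{\SL}(2,\R)$.\qed

\section{Examples}

\subsection{Six tetrahedra}
The triangulation $\T(\frac13,\frac13,\frac23)$ has tetrahedra $\sigma_0,\sigma_1,\sigma_2$ and $\tau_0,\tau_1,\tau_2$. Its face pairings are
\begin{equation}
\begin{gathered}
\sigma_i(123)=\sigma_{i+1}(012),\qquad\tau_i(012)=\tau_i(123)\qquad(i=0,1,2),\\
\sigma_i(013)=\tau_i(013),\qquad\sigma_{i+1}(023)=\tau_i(023)\qquad(i=0,1),\\
\sigma_2(013)=\tau_2(023),\qquad\sigma_0(023)=\tau_2(013).
\end{gathered}
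\end{equation}
The edges $h,u_0,u_1,u_2,d_0,d_1,d_2$ have degrees $6,6,6,5,4,4,5$, respectively.

Write $z'=1/(1-z)$ and $z''=(z-1)/z$. Let $x_i$ be the parameter on the edge $01$ of $\sigma_i$, and let $y_2$ be that of $\tau_2$. The vertex orders of $\tau_0$ and $\tau_1$ give the opposite orientation, and we let $y_0$ and $y_1$ be the inverses of their parameters on the edge $01$. Thurston's equation is
\begin{equation}
\begin{gathered}
x_ix_{i+1}x_{i+2}''=y_i^2y_i'',\qquad x_i'x_{i+1}'=(y_i')^2\qquad(i=0,1),\\
x_2x_0x_1''(y_2')^2=1,\qquad x_2'x_0'y_2^2y_2''=1,\qquad x_0''x_1''x_2''y_2''=y_0''y_1''.
\end{gathered}
\end{equation}
By Theorem~\ref{thm:Weak}, this system has no solution outside $\{0,1\}$ in any field.

\subsection{The first member of the family}
For $m=3$ and $j=1$ we get $\rr=(\frac16,\frac16,\frac{17}{24})$, with $e(\rr)=\frac1{24}$. The set $C(\frac{17}{24})$ consists of
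\begin{equation}
(7,17),\quad(7,10),\quad(3,7),\quad(3,4),\quad(1,3),\quad(1,2),
\end{equation}
so $\T(\rr)$ has $3+4+4+6=17$ tetrahedra. The geodesic $\infty,\frac12,\frac34,\frac7{10},\frac{17}{24}$ gives $N(\frac{17}{24})=4$, and $N(\frac16)=3$. By Proposition~\ref{prop:Norm}, the three nonzero classes have norms at least $4$, $5$ and $5$. Theorem~\ref{thm:JRST} then gives the matching lower bound $3+14=17$.

\end{document}
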